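\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\title{Low-degree hardness of random multi-dimensional assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankston, Kahn, Narayanan and Park showed that if the entries of a $k$-dimensional array of side $n$ are independent exponential random variables, then the lightest axial assignment has weight of order $n^{2-k}$. Frieze and Sorkin have asked whether an asymptotically optimal assignment can be found efficiently when $k\geq3$. We give a negative answer, in every dimension $k\geq 3$, for polynomials of degree $o(n)$ and more generally for all algorithms of sublinear average sensitivity. No such algorithm comes within a constant factor of the optimum. If the degree or sensitivity is at most $n^{1-\alpha}$ for some fixed $\alpha>0$, then the factor lost is $\Omega(\log n/(\log\log n)^6)$ in dimension three, and a power of $n$ in every higher dimension. The assumption of sublinear sensitivity cannot be weakened. Our main tool is a Bethe entropy inequality for random matchings whose edge probabilities range over many scales.
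\end{abstract}

\section{Introduction}
Fix $k\geq 3$ and give the tuples $e\in[n]^k$ independent exponential mean one weights $W_e$. A \emph{matching} is a set of tuples no two of which agree in any coordinate, and an \emph{axial assignment} is a matching of size $n$. We write $W(M)=\sum_{e\in M}W_e$.

\medskip\noindent
{\bf Axial Assignment Problem}: minimise $W(M)$ over all axial assignments $M$.

\medskip
For $k=2$ this would be the ordinary assignment problem. That problem is solvable in polynomial time, and Aldous \cite{Al} proved that its expected value tends to $\zeta(2)$. For $k\geq3$ the problem is NP-hard \cite{Karp}. Frankston, Kahn, Narayanan and Park \cite{FKNP} proved that its minimum $Z^*$ satisfies
\begin{equation}\label{opt}
Z^*=\Theta(n^{2-k})\qquad\text{w.h.p.\ and in expectation.}
\end{equation}
Their proof does not give an efficient algorithm. For $k=3$, Frieze and Sorkin \cite{FS2} find an $n^{o(1)}$-approximation in polynomial time; see also \cite{FPT}. For $k\geq 4$ their method loses a power of $n$. They asked \cite[Question P2]{FS1} whether there is an asymptotically optimal polynomial time algorithm for $k\geq3$. (In \cite{FS1} the names axial and planar are interchanged.)

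An unconditional negative answer would imply P${}\neq{}$NP. As is usual for random optimisation problems \cite{GS,GJW,HS}, we therefore consider a broad class of algorithms defined by a stability property. For this class we settle the question in every dimension. We know of no earlier algorithmic lower bound for this random problem.

An \emph{algorithm} is a measurable function $F$ of $W$, and of an independent random seed, with values in $\mathbb{R}^{[n]^k}$. Let $W^{(e)}$ be obtained from $W$ by resampling $W_e$. The \emph{sensitivity} of $F$ is
\[
s(F)=\frac1n\sum_{e\in[n]^k}\E\,\|F(W)-F(W^{(e)})\|_2^2,
\]
where both evaluations use the same seed. This is a version of the average sensitivity of Varma and Yoshida \cite{VY}. The two main examples are as follows.

\medskip\noindent
{\bf Low-degree algorithms.} Suppose that $\E\|F\|_2^2=O(n)$ and that, for each seed, each coordinate of $F$ is a sum of square-integrable functions of at most $d$ weights each. This includes polynomials of degree $d$. The Efron--Stein decomposition gives $s(F)\leq 2d\,\E\|F\|_2^2/n=O(d)$.

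\medskip\noindent
{\bf Local algorithms.} Discard the tuples of weight more than $\lambda n^{1-k}$, where $\lambda\geq1$, and call two remaining tuples adjacent if they agree in a coordinate. Suppose that each remaining tuple is accepted or rejected after inspecting the tuples within distance $d$ of it. Resampling $W_e$ matters with probability at most $2\lambda n^{1-k}$, and it then affects at most $2(k\lambda)^d$ decisions on average. So $s(F)\leq4\lambda(k\lambda)^d$.

\medskip
We allow the output to be imperfect. Say that $F$ \emph{describes $M$ with at most $D$ errors} if, with at most $D$ exceptions, $F_e\geq2/3$ for $e\in M$ and $F_e\leq1/3$ for $e\notin M$. Put
\[
\val_D(F)=n^{k-2}\min W(M),
\]
where the minimum is over matchings $M$ of size at least $n-D$ that $F$ describes with at most $D$ errors, and $\min\emptyset=\infty$. If $F$ outputs the indicator vector of an assignment then, by \eqref{opt}, its approximation ratio is w.h.p.\ $\Omega(\val_D(F))$.

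In Theorems \ref{th3}--\ref{th5}, $D=D(n)$ is a positive integer with
\[
\Lambda=\frac nD\to\infty,
\]
and $c>0$ depends only on $k$. We begin with the three-dimensional problem.

\begin{theorem}\label{th3}
If $k=3$ and $s(F)\leq D$ then w.h.p.
\[
\val_D(F)\geq \frac{c\log\Lambda}{(\log\log\Lambda)^6}.
\]
\end{theorem}

From dimension four onwards the loss is polynomial.

\begin{theorem}\label{th4}
If $k=4$ and $s(F)\leq D$ then w.h.p.\ $\val_D(F)\geq\Lambda^c$.
\end{theorem}

\begin{theorem}\label{th5}
If $k\geq5$ and $s(F)\leq D$ then w.h.p.
\[
\val_D(F)\geq c\left(\frac{\Lambda}{\log\Lambda}\right)^{(k-4)/2}.
\]
\end{theorem}

There is a simple bound in the other direction.

\begin{theorem}\label{thup}
For every integer $1\leq D\leq n$ there is an algorithm of sensitivity at most $8D$ that outputs an assignment of expected weight $O((n/D)^{k-1}n^{2-k})$.
\end{theorem}

Thus sensitivity of order $n$ is necessary and sufficient for a constant factor approximation. For $k\geq4$ the best ratio attainable with sensitivity $O(D)$ is $\Lambda^{\Theta(1)}$.

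The closest earlier work concerns the geometry of the solutions. Martin, M\'ezard and Rivoire \cite{MMR} used the cavity method to predict that the problem freezes at low temperature, at the point where its Bethe entropy vanishes. Villani and Yang \cite{ViY} show that a matching planted in a random hypergraph of bounded average degree is at linear distance from every other perfect matching. Neither gives a lower bound for approximation, since an assignment of nearly optimal weight may still contain many very heavy tuples, and these can be used to make small changes.

Our approach belongs to the overlap gap method of Gamarnik and Sudan \cite{GS}. It was extended to many solutions by Rahman and Vir\'ag \cite{RV}, and to low-degree algorithms by Gamarnik, Jagannath and Wein \cite{GJW}. To reach degree $o(n)$ we use a Markov chain argument of Huang and Sellke \cite{HS}. We also use the pinning lemma of Montanari \cite{Mo} and Raghavendra and Tan \cite{RT}. Our Lemma \ref{lower} is a relative of the entropy inequalities of Bowen \cite{Bo} and of Backhausz and Szegedy \cite{BS1,BS2} for graphs of bounded degree. The new difficulty is that our degrees, and the reciprocals of our probabilities, may be as large as a small power of $n$.

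\section{Structure of the paper}
The distance between two matchings is the size of their symmetric difference. Call a family of matchings \emph{$(r,\Gamma)$-rigid} if every subfamily whose pairwise distances all lie in $[r,6r]$ has at most $\Gamma$ members. In Section \ref{sec:rigid} we show that an algorithm of low sensitivity cannot find a member of a rigid family.

It then remains to prove that the light matchings are rigid. Section \ref{sec:34} does this for $k=3,4$, and is the main part of the paper. For $k\geq5$ a first moment calculation for pairs of matchings is enough, and it is given in Section \ref{sec:5}. Theorem \ref{thup} is proved in Section \ref{sec:up}, and other weight distributions are discussed in Section \ref{sec:gen}. Two standard entropy lemmas are proved in the appendix. Logarithms are natural, $H$ denotes Shannon entropy and $z_+=\max\{z,0\}$.

\section{From rigidity to lower bounds}\label{sec:rigid}
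Let $W^0,W^1$ be independent copies of $W$. Let $\cK$ be the $k$-partite hypergraph with parts $V_1,\ldots,V_k$ of size $n$ that has two parallel edges $(e,0),(e,1)$ for each tuple $e$. The edge $(e,i)$ has \emph{scaled weight} $w(e,i)=n^{k-1}W^i_e$. The scaled weights are independent and have density at most $n^{1-k}$.

Each $\sigma\in\{0,1\}^{[n]^k}$ selects the edges $(e,\sigma_e)$, and so selects an instance $W^\sigma$ distributed as $W$. Let $\cM$ be the family of matchings of $\cK$ that have at least $0.99n$ edges and whose multiset of weights satisfies some given Borel condition. Given $r$, we say that $F$ \emph{succeeds at $\sigma$} if $F(W^\sigma)$ describes, with at most $r/4$ errors, a member of $\cM$ made up of selected edges. The probability $p$ of this event does not depend on $\sigma$.

\begin{lemma}\label{transfer}
Suppose that $s(F)\leq D$, where $D\geq1$, and that $r\leq n/100$. If $\cM$ is w.h.p.\ $(r,\Gamma)$-rigid, where $\Gamma\geq 1$ and $D\log(2\Gamma)=o(r)$, then $p=o(1)$.
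\end{lemma}

\begin{proof}
Suppose that $p$ is bounded away from zero along a subsequence. Let $\Omega$ be the set of $\sigma$ at which $F$ succeeds, and let
\[
I=\sum_e\E_\sigma\|F(W^\sigma)-F(W^{\sigma\oplus e})\|_2^2,
\]
where $\sigma$ is uniform and $\sigma\oplus e$ is $\sigma$ with coordinate $e$ flipped. The density of $\Omega$ is at least $p/2$ with probability at least $p/2$. Also $\E I\leq Dn$. So we can fix $W^0,W^1$ and the seed in such a way that $\Omega$ has density at least $p/2$, $I\leq4Dn/p$, and $\cM$ is $(r,\Gamma)$-rigid. For each $\sigma\in\Omega$ fix a matching $M(\sigma)\in\cM$ that witnesses success.

Let $N$ be the least even integer exceeding $304Dn/(p^3r)$. Consider the stationary Markov chain $\sigma_0,\ldots,\sigma_N$ in which, at each step, each coordinate is resampled with probability $1/N$. Call a step $(\sigma,\sigma')$ \emph{good} if $\sigma,\sigma'\in\Omega$ and $|M(\sigma)\triangle M(\sigma')|\leq r$.

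The transition operator is positive semidefinite, so $\Pr(\sigma,\sigma'\in\Omega)\geq p^2/4$. On this event,
\[
|M(\sigma)\triangle M(\sigma')|\leq\frac r2+9\|F(W^\sigma)-F(W^{\sigma'})\|_2^2+2\,|\{e:(e,\sigma_e)\in M(\sigma),\ \sigma'_e\neq\sigma_e\}|.
\]
Fourier expansion on the cube gives $\E\|F(W^\sigma)-F(W^{\sigma'})\|_2^2\leq I/(2N)$. Hence the last two terms have total expectation at most $19Dn/(pN)$. By the Markov inequality a step is good with probability at least $p^2/8$.

We now argue as in \cite{HS}. Let $Q$ be the transition matrix with the entries for steps that are not good replaced by zero. It is symmetric. Since $N$ is even, the spectral theorem and Jensen's inequality give
\begin{equation}\label{allgood}
\Pr(\text{all $N$ steps are good})=\langle1,Q^N1\rangle\geq\langle1,Q1\rangle^N\geq(p^2/8)^N,
\end{equation}
where the inner product is for the uniform probability measure.

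For an upper bound, take a maximal subfamily of $\cM$ with pairwise distances at least $r$, and call its members \emph{centres}. If all steps are good, let $C_i$ be the first centre, in some fixed order, within distance $r$ of $M(\sigma_i)$. Consecutive $C_i$ are within distance $3r$. By rigidity there are at most $\Gamma$ centres within distance $3r$ of a given one. So, given $\sigma_0$, there are at most $\Gamma^N$ possibilities for $C_N$.

Now $\sigma_N$ selects at least $0.98n$ edges of $C_N$. Given $\sigma_0$, it selects the edges of any fixed matching independently, each with probability at most $(1+\ee^{-1})/2<0.7$. By Hoeffding's inequality the probability in \eqref{allgood} is therefore at most $\Gamma^N\ee^{-n/7}$. It follows that $N\log(8\Gamma/p^2)\geq n/7$. As $N=O(Dn/r)$, this contradicts $D\log(2\Gamma)=o(r)$.
\end{proof}

\section{Lower bounds for $k=3,4$}\label{sec:34}
\subsection{Tame matchings}
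Let $\delta>0$ be a sufficiently small constant. Let $\ell=\ell(n)\to\infty$ with $\ell\leq\frac1{10}\log n$, and put $\eta=\ee^{-\ell}$. We use the following parameters.
\[
\begin{array}{c|ccccc}
 & K & w_0 & w_1 & \eps & \tau\\ \hline
k=3 & \ell & \delta/\eta & \ell^3/\eta & (\log\ell)^{-5} & 1+\ell^{-1/2}\\
k=4 & \eta^{-1/4} & \eta^{-3/2} & \eta^{-3/2} & \delta & 3/4
\end{array}
\]
In both cases we put
\[
L=\frac{\ell}{\delta\eps},\qquad t=\lceil \ee^{6L}\rceil,\qquad b_*=(\log\ell)^4.
\]
Note that $w_1\leq\ell^3\eta^{2-k}$, that $\log\ell\leq\log K\leq\ell$, and that $L\geq100\ell$. In this section the constants hidden in $O(\cdot)$ are absolute. In particular they do not depend on $\delta$, although we assume that $\ell$ is large in terms of $\delta$.

Let $E$ be the set of edges of $\cK$ of scaled weight at most $w_1$. A matching $M\subseteq E$ is \emph{tame} if
\[
|M|\geq n-\frac{\eta n}{\ell^2},\qquad w(M)\leq Kn,\qquad|\{e\in M:w(e)>w_0\}|\leq\frac{\delta\eta n}{\log\ell}.
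\]

\begin{proposition}\label{main}
W.h.p.\ the family of tame matchings is $(\eta n,2^{t+1})$-rigid.
\end{proposition}

We first deduce the two theorems. In each case we will have $L\leq\frac1{10}\log\Lambda$. Then $t=O(\Lambda^{0.6})$ and $\eta\geq\Lambda^{-0.001}$, so $Dt=o(\eta n/\ell^2)$. Proposition \ref{main} and Lemma \ref{transfer}, with $r=\eta n$, then show that
\begin{equation}\label{notame}
\Pr(F\text{ describes a tame matching with at most $\eta n/4$ errors})=o(1).
\end{equation}
Here a matching of the original instance is given the scaled weights $w(e)=n^{k-1}W_e$, so that $n^{k-2}W(M)=w(M)/n$.

\begin{proof}[Proof of Theorem \ref{th3}]
Put
\[
\ell_0=\left\lfloor\frac{\delta\log\Lambda}{20(\log\log\Lambda)^5}\right\rfloor,\qquad K_0=\frac{\delta^2\ell_0}{4\log(2\ell_0)}.
\]
Every integer $\ell\in(\ell_0,2\ell_0]$ has $L\leq\frac1{10}\log\Lambda$. Suppose that $\val_D(F)\leq K_0$, and let $M$ be a matching that attains this value. Let $N_\ell$ be the number of its edges of scaled weight more than $\delta \ee^\ell$. Summing a geometric series for each edge gives
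\[
\sum_\ell\delta \ee^\ell N_\ell\leq2w(M)\leq2K_0n.
\]
So $N_\ell\leq\delta \ee^{-\ell}n/\log\ell$ for at least half of the integers $\ell\in(\ell_0,2\ell_0]$. For such an $\ell$, delete the edges of $M$ heavier than $w_1$. There are at most $K_0n/w_1\leq\eta n/(2\ell^2)$ of them. What remains is tame, and $F$ describes it with at most $\eta n/4$ errors.

By averaging, there is a deterministic $\ell=\ell(n)$ for which the probability in \eqref{notame} is at least $\frac12\Pr(\val_D(F)\leq K_0)$. Hence this last probability is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Take $\ell=\frac{\delta^2}{10}\log\Lambda$, so that $K=\Lambda^{\delta^2/40}$. If $\val_D(F)\leq K$ then a matching attaining this value has at most $Kn/w_1=\eta^{5/4}n$ edges heavier than $w_1$. Deleting them leaves a tame matching, and we apply \eqref{notame}.
\end{proof}

We prove Proposition \ref{main} in four steps.
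\begin{enumerate}[(i)]
\item We record two bounds on the number of edges of $E$ inside sets of vertices.
\item If rigidity fails, we find a random tame matching whose edges are nearly pairwise independent and whose edge probabilities are at total distance $\Theta(\eta n)$ from $\{0,1\}$.
\item We show, by an encoding argument, that the Bethe entropy of these probabilities cannot be much less than zero.
\item We use (i) to show that the same Bethe entropy is negative and of order at least $\eta n$.
\end{enumerate}

\subsection{Distribution of edges}
\begin{lemma}\label{dist}
W.h.p.\ the following hold.
\begin{enumerate}[(a)]
\item For $w\in\{w_0,w_1\}$ and all $A_s\subseteq V_s$, the number of edges of weight at most $w$ in $A_1\times\cdots\times A_k$ is at most
\[
4wn^{1-k}\prod_s|A_s|+3\ell\sum_{s:A_s\neq V_s}|A_s|+\eta^2n.
\]
In particular $|E|\leq\eta^{-2}n$.
\item Every set $A$ of at most $\ee^{2b_*}\eta n$ vertices spans at most $\tau|A|+\eta^2n$ edges of $E$.
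\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $Y$ in question is binomial with mean at most $2wn^{1-k}\prod|A_s|$, so $\E \ee^Y\leq\exp\{4wn^{1-k}\prod|A_s|\}$. By the Markov inequality and the union bound, the failure probability is at most
\[
2\left(1+(1+\eta^3)^n\right)^k\ee^{-\eta^2n}=o(1).
\]

(b) Let $|A|=a=zn$ and $m=\lceil\tau a+\eta^2n\rceil$. The probability that $A$ spans $m$ edges is at most
\[
\binom{2a^k}{m}(w_1n^{1-k})^m\leq(8w_1z^{k-1})^m.
\]
There are at most $(\ee k/z)^a$ choices for $A$. For $z\leq \ee^{2b_*}\eta$ we have $8w_1z^{k-1}\leq \ee^{-1}$ and
\[
\frac{\ee k}{z}(8w_1z^{k-1})^\tau\leq\frac12.
\]
Indeed the left side increases with $z$. At $z=\ee^{2b_*}\eta$ it is $\exp\{-\ell^{1/2}+O(b_*)\}$ if $k=3$, and $\exp\{-\ell/8+O(b_*)\}$ if $k=4$. Summing over $a\geq1$ bounds the failure probability by $\ee^{-\eta^2n}$.
\end{proof}

\subsection{A random tame matching}
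Let $\cB$ be the event that the conclusions of Lemma \ref{dist} hold but the conclusion of Proposition \ref{main} does not. We assume that $\Pr(\cB)\geq\eta$ and derive a contradiction. \emph{For the rest of Section \ref{sec:34} we condition on $\cB$.}

There are more than $2^{t+1}$ tame matchings with pairwise distances in $[\eta n,6\eta n]$. Apply Lemma \ref{pin} to them, making all choices by a fixed rule. Given the weights, let $X$ be a uniformly random member of the resulting subfamily. Write $X_e$ for the indicator of $e\in X$, and put
\[
x_e=\Pr(e\in X\mid w),\qquad u_e=\min\{x_e,1-x_e\},\qquad b_e=\log(1/u_e).
\]
For every outcome of the weights we have
\begin{equation}\label{cov}
\sum_{e,f\in E}|\Cov(X_e,X_f\mid w)|\leq\frac{|E|^2}{\sqrt t}\leq \ee^{-2L}n^2.
\end{equation}
The subfamily has at least two members. So the expected distance $2\sum_e x_e(1-x_e)$ between two independent samples lies in $[\eta n/2,6\eta n]$, and
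\begin{equation}\label{mass}
\frac{\eta n}4\leq\sum_{e\in E}u_e\leq6\eta n.
\end{equation}

Let $U=\{e\in E:u_e>\eta^5\}$. The edges outside $U$ contribute at most $\eta^3n$ to \eqref{mass}. Call $e\in U$ \emph{small} if $x_e\leq1/2$, and \emph{large} otherwise. For a vertex $v$ put $y_v=1-\sum_{e\in U,\,e\ni v}x_e$. Let $\phi(x)=x\log(1/x)$ and $h(x)=\phi(x)+\phi(1-x)$. The \emph{Bethe entropy} is
\[
S=\sum_{e\in U}\big(\phi(x_e)-(k-1)\phi(1-x_e)\big)+\sum_v\phi(y_v).
\]
We also need the error term
\[
R=\frac\eps\ell\sum_{e\in U}u_eb_e\beta_e,\qquad\text{where }
\beta_e=\log K+\begin{cases}((k-1)\ell-b_e)_+&e\text{ small},\\(\ell-b_e)_+&e\text{ large}.\end{cases}
\]
For small $\delta$ the next two lemmas contradict each other, and so they prove Proposition \ref{main}.

\begin{lemma}\label{lower}
There is an absolute constant $C_1>0$ such that $\E(S+C_1R)\geq-C_1\delta\eta n$.
\end{lemma}

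\begin{lemma}\label{upper}
If $\delta$ is small enough then $S+C_1R\leq-\eta n/40$ for every outcome in $\cB$.
\end{lemma}

\subsection{Lower bound for the Bethe entropy}
Here we prove Lemma \ref{lower}. The idea is that many samples of $X$ help us to describe $U$, because all the vertices of an edge use that edge in the same samples. The useful number of samples is about $L/h(x_e)$, which varies greatly from edge to edge. We therefore add the edges in classes, and take new samples for each class.

\medskip\noindent
{\bf Classes.} For each number $\xi=\frac12\ee^{-\delta i}>\eta^5$, $i=0,1,\ldots$, form one class from the small edges with $u_e\in(\ee^{-\delta}\xi,\xi]$, and another from the large edges with $u_e$ in this range. List the classes, some of which may be empty, as $B_1,\ldots,B_J$, with parameters $\xi_1\geq\cdots\geq\xi_J$. Then $J=O(\ell/\delta)$. Put
\[
m_j=|B_j|,\qquad U_j=B_1\cup\cdots\cup B_j,\qquad y_{v,j}=1-\sum_{e\in U_j,\,e\ni v}x_e,\qquad T_j=\left\lfloor\frac{L}{4h(\xi_j)}\right\rfloor.
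\]
We have $S=\sum_jS_j$, where
\[
S_j=\sum_{e\in B_j}\big(k\phi(x_e)-(k-1)h(x_e)\big)+\sum_v\big(\phi(y_{v,j})-\phi(y_{v,j-1})\big).
\]

For a vertex $v$ that meets $B_j$ let $\theta_{v,j}=1-y_{v,j}/y_{v,j-1}$. This is the probability that $X\cap B_j$ covers $v$, given the weights and given that $X\cap U_{j-1}$ does not. Round it towards $1/2$ to the nearest member $\hat\theta_{v,j}$ of
\[
\Theta=\left\{\tfrac12\ee^{-\delta i},\ 1-\tfrac12\ee^{-\delta i}:0\leq i\leq7\ell/\delta\right\}.
\]
Then $\log|\Theta|=O(\log K)$. The relative entropy of the two Bernoulli distributions satisfies
\begin{equation}\label{KL}
\mathrm{KL}(\theta\,\|\,\hat\theta)\leq2|\hat\theta-\theta|\leq4\delta\min\{\theta,1-\theta\}+2\eta^7.
\end{equation}
Let $Z_j$ consist of $B_1,\ldots,B_j$ and all the numbers $\hat\theta_{v,i}$ with $i\leq j$. It is a function of the weights. Put
\[
H_j=H(X\cap U_j\mid Z_j),\qquad H_0=H(Z_0)=0.
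\]

\medskip\noindent
{\bf Adding one class.} Fix $j$ and write $B,m,\xi,T$ for $B_j,m_j,\xi_j,T_j$. Given $Z_j$ alone, take $T$ independent samples from the conditional law of $X\cap U_j$. Independently take $k$ uniformly random orderings of $B$. The joint entropy of $Z_j$, the samples and the orderings is
\begin{equation}\label{joint}
H(Z_j)+TH_j+k\,\E\log m!.
\end{equation}
We bound this from above by describing these data in stages. The cost of a stage is minus the logarithm of the probability that we assign to its outcome. The entropy is at most the expected total cost.
\begin{enumerate}[(1)]
\item Describe $Z_{j-1}$ and the intersections of the samples with $U_{j-1}$. This can be done at expected cost $H(Z_{j-1})+TH_{j-1}$.
\item Describe $m$, at cost $(m+1)\log2$. For $s=1,\ldots,k$ list the $V_s$-vertices of the edges of $B$ in the $s$th ordering, at total cost $km\log n$. Call the entries of these lists \emph{slots}, and let $d_v$ be the number of slots at $v$. Describe the numbers $\hat\theta_{v,j}$, at cost $O(m\log K)$.
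\item For each sample, consider each $v$ with $d_v>0$ that the sample does not cover by an edge of $U_{j-1}$. Say whether it covers $v$ by an edge of $B$, assigning probability $\hat\theta_{v,j}$ to the answer yes. If so, name the corresponding slot, at cost $\log d_v$.
\item For each slot in $V_1$ name the other $k-1$ slots of its edge, and say which of the two parallel edges it is.
\end{enumerate}

Each sample has the same joint law with $Z_j$ as $X\cap U_j$. So we may compute the expected cost of stage (3) using $X$ itself, conditioning on the weights. For one sample and one vertex $v$ it is at most
\begin{equation}\label{vertex}
\sum_{e\in B,\,e\ni v}\phi(x_e)+\phi(y_{v,j})-\phi(y_{v,j-1})+O(\delta\xi d_v).
\end{equation}

\noindent
{\bf Explanation for \eqref{vertex}}: the first three terms are the cost if the true conditional probabilities are used. Since $y_{v,j-1}\min\{\theta_{v,j},1-\theta_{v,j}\}\leq\xi d_v$ and $\eta^7\leq\delta\xi$, inequality \eqref{KL} shows that rounding adds $O(\delta\xi d_v)$. For a small class the numbers $x_e$ are within a factor $\ee^\delta$ of each other, so treating the slots as equally likely adds at most $\delta\xi d_v$. For a large class $d_v=1$.

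\medskip
After stage (3) we know which samples use each slot. Let $N_e$ be the number of edges of $B$ that lie in exactly the same samples as $e$. Then stage (4) costs $(k-1)\sum_{e\in B}\log N_e+m\log2$. We claim that
\begin{equation}\label{collide}
\E\sum_{e\in B}\log N_e\leq\E\Big(m\log m-T\sum_{e\in B}h(x_e)+5\delta\xi Tm+O(m\log K)\Big)+\eta^2n.
\end{equation}

\noindent
{\bf Proof of \eqref{collide}}: condition on $Z_j$, and assume that $m>0$. Let $\lambda_e\in\{0,1\}^T$ record which samples contain $e$ if the class is small, and which samples omit $e$ if it is large. Let $\pi$ be the law of $T$ independent Bernoulli$(\xi)$ variables, and let $\tilde\pi=\max\{\pi,\ee^{-L}\}$. Put
\[
c_{ef}=\E\big(|\Cov(X_e,X_f\mid w)|\ \big|\ Z_j\big).
\]
In any one coordinate, $\lambda_e$ and $\lambda_f$ are both 1 with probability at most $\xi^2+c_{ef}$. They are both 0 with probability at most $(1-\xi+\delta\xi)^2+c_{ef}$. So if $c_{ef}\leq\delta\xi^2$ then
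\[
\E\,\frac{1_{\lambda_e=\lambda_f}}{\pi(\lambda_e)}\leq\left(\frac{\xi^2+c_{ef}}\xi+\frac{(1-\xi+\delta\xi)^2+c_{ef}}{1-\xi}\right)^T\leq \ee^{5\delta\xi T}.
\]
Since $1/\tilde\pi\leq \ee^L$, it follows for all $e,f\in B$ that
\[
\E\,\frac{1_{\lambda_e=\lambda_f}}{\tilde\pi(\lambda_e)}\leq \ee^{5\delta\xi T}+\frac{\ee^Lc_{ef}}{\delta\xi^2}.
\]
We now use Jensen's inequality, then \eqref{cov}, and then $\log(1+z)\leq\sqrt z$. They give
\begin{equation}\label{col1}
\E\sum_{e\in B}\log\frac{N_e}{m\tilde\pi(\lambda_e)}\leq m\log\left(\ee^{5\delta\xi T}+\frac{\ee^{-L}n^2}{\delta\xi^2m^2}\right)\leq5\delta\xi Tm+\eta^2n.
\end{equation}

Next let $I_e=\log(1/\pi(\lambda_e))$, so that $\log\tilde\pi(\lambda_e)=-I_e+(I_e-L)_+$. Cross-entropy is at least entropy, and so
\[
\E I_e\geq T\,\E(h(x_e)\mid Z_j).
\]
Also $I_e$ is a sum of $T$ independent terms in $[0,b]$, where $b=\log(1/\xi)\leq5\ell$. Its mean is at most $Th(\xi)\leq L/4$. Hence $\E \ee^{I_e/b}\leq \ee^{L/(2b)}$, and
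\[
\E(I_e-L)_+\leq b\,\E \ee^{(I_e-L)/b}\leq5\ell \ee^{-L/(10\ell)}=O(\log K).
\]
The last step holds for $k=3$ because $L\geq\ell(\log\ell)^5$, and for $k=4$ because $\log K=\ell/4$. Combining these estimates with \eqref{col1} and averaging over $Z_j$ proves \eqref{collide}.

\medskip
Now compare \eqref{joint} with the total cost of the four stages, using $\log m!\geq m\log m-m$. For a large enough absolute constant $C$ we obtain
\begin{equation}\label{step}
H_j-H_{j-1}\leq\E\big(S_j+O(\delta m_j\xi_j)\big)+\frac{\Delta_j}{T_j},
\end{equation}
where
\[
\Delta_j=\E\left(m_j\log\frac{n^k}{m_j}+Cm_j\log K\right)+C\eta^2n-\big(H(Z_j)-H(Z_{j-1})\big).
\]

\medskip\noindent
{\bf Summing over the classes.} Given $Z_{j-1}$, we can describe $Z_j$ directly, at cost
\[
(m_j+1)\log2+\log\binom{2n^k}{m_j}+km_j\log|\Theta|.
\]
So $\Delta_j\geq0$ if $C$ is large enough.

To bound $\Delta_j$ from above we use the fact that the edges of $U$ are light. Put $\omega_i=w_1$ if $B_i$ is a small class, and $\omega_i=Kn/m_i$ if it is a nonempty large class. The large edges have total weight at most $2\sum_ex_ew(e)\leq2Kn$. So in both cases $\sum_{e\in B_i}w(e)/\omega_i\leq2m_i$. Lemma \ref{light} gives
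\[
H(Z_j)\geq\sum_{i\leq j}\E\left(m_i\log\frac{n^{k-1}}{\omega_i}-2m_i\right)-\ell,
\]
where empty classes contribute zero. Therefore
\begin{equation}\label{Delta}
\Delta_j\leq\sum_{i\leq j}\Delta_i\leq\sum_{i\leq j}\E\left(m_i\log\frac{n\omega_i}{m_i}+O(m_i\log K)\right)+O(J\eta^2n).
\end{equation}
Put $m_i'=\eta n/(\ell^2\xi_i)$. Since $m\log(m'/m)\leq m'$, the quantity $m_i\log(n\omega_i/m_i)$ is at most
\[
m_i\log\frac{\ell^5\xi_i}{\eta^{k-1}}+m_i'\quad\text{for a small class},\qquad
m_i\log\frac{K\ell^4\xi_i^2}{\eta^2}+2m_i'\quad\text{for a large class}.
\]
So the $i$th term on the right of \eqref{Delta} is at most $O(\E\sum_{e\in B_i}\beta_e+m_i')$. The parameters $\xi_j$ form a geometric progression in which each value occurs twice, and hence
\[
\sum_{j\geq i}\frac1{T_j}\leq\frac8L\sum_{j\geq i}h(\xi_j)=O\left(\frac{\phi(\xi_i)}{\delta L}\right)=O\left(\frac{\eps\,\phi(\xi_i)}\ell\right).
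\]
Finally $\phi(\xi_i)\leq2u_eb_e$ for $e\in B_i$, and $\sum_im_i'\phi(\xi_i)\leq5J\eta n/\ell$. Altogether,
\[
\sum_j\frac{\Delta_j}{T_j}\leq O(\E R)+o(\eta n).
\]
We sum \eqref{step} over $j$, noting that $\sum_jm_j\xi_j=O(\eta n)$ by \eqref{mass}. This gives
\[
0\leq H_J\leq\E S+O(\E R)+O(\delta\eta n),
\]
which proves Lemma \ref{lower}.\qed

\subsection{Upper bound for the Bethe entropy}
Here we prove Lemma \ref{upper}. The weights are now fixed. Vertices that meet no edge of $U$ contribute nothing to $S$, and we ignore them.

A remaining vertex lies in no edge with $x_e\geq1-\eta^5$. Since $X$ is tame, this gives
\begin{equation}\label{ysum}
\sum_vy_v\leq k\left(\frac{\eta n}{\ell^2}+\eta^3n\right)=O\left(\frac{\eta n}{\ell^2}\right),\qquad\sum_v\phi(y_v)=O\left(\frac{\eta n}\ell\right).
\end{equation}
The second bound follows from the first by the concavity of $\phi$.

Put $p_v=u_e$ if $v$ lies in a large edge $e$, which is then unique, and $p_v=1$ otherwise. Let $a_v=\log(1/p_v)$. In both cases
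\begin{equation}\label{pv}
p_v=y_v+\sum_{e\ni v,\ e\text{ small}}x_e.
\end{equation}
In particular $0\leq a_v\leq b_e\leq5\ell$ whenever $v$ lies in a small edge $e$. Let
\[
\mu=\sum_{e\text{ small}}x_e,\qquad P=\sum_{e\text{ large}}u_e,
\]
and let $n_0$ be the number of vertices that lie in no large edge. From \eqref{mass}, \eqref{ysum} and \eqref{pv} we get
\begin{equation}\label{mu}
\mu=P+\frac{n_0}k+o(\eta n),\qquad\frac{\eta n}9\leq\mu\leq6\eta n,\qquad\sum_vp_v=O(\eta n).
\end{equation}

We first transfer all of $R$ to the small edges. Divide the term of each large edge equally among its vertices, and then apply \eqref{pv} and \eqref{ysum}. For some $\eps'=O(\eps)$, which we take to be at least $\eps$, this gives
\[
C_1R\leq\eps'\sum_{e\text{ small}}x_e\min\{b_e,\zeta_e\}+o(\eta n),
\]
where
\[
\zeta_e=((k-1)\ell-b_e)_++A_e+\log K,\qquad A_e=\sum_{v\in e}(\ell-a_v)_+.
\]

Next we split $\phi$ into two parts, one for each part of Lemma \ref{dist}. Let
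\[
\rho(b)=b\min\{1,(b/b_*)^{1/2}\},\qquad\gamma(x)=\phi(x)-x\rho(\log(1/x)),\qquad\kappa=\frac{k-1}k.
\]
For $0\leq x\leq1/2$ we have $x\log2\leq\phi(1-x)\leq x$. Also $\min\{b,\zeta\}\leq b-\rho(b)+\min\{\rho(b),\zeta\}$. By \eqref{pv},
\[
(k-1)\sum_{e\text{ large}}u_e\rho(b_e)=\kappa\sum_vp_v\rho(a_v)\geq\kappa\sum_{e\text{ small}}x_e\sum_{v\in e}\rho(a_v).
\]
It follows that $S+C_1R\leq\Sigma_1+\Sigma_2+o(\eta n)$, where
\begin{align*}
\Sigma_1&=(1+\eps')\sum_{e\text{ small}}\gamma(x_e)-(k-1)\sum_{e\text{ large}}\gamma(u_e)+P-(k-1)\mu\log2,\\
\Sigma_2&=\sum_{e\text{ small}}x_ef_e,\qquad f_e=\rho(b_e)-\kappa\sum_{v\in e}\rho(a_v)+\eps'\min\{\rho(b_e),\zeta_e\}.
\end{align*}

\medskip\noindent
{\bf Bounding $\Sigma_1$.} Let $g(p)=\max_{x\leq p}\gamma(x)$. Then $g(p)\leq\min\{1/\ee,b_*p\}$, and $g(p)=0$ for $p\leq \ee^{-b_*}$. The ratio $\gamma/\phi$ is nondecreasing and at most 1. Also $\phi$ increases on $[0,1/\ee]$, and $1/\ee-\phi(1/2)<0.06/\ee$. Therefore
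\begin{equation}\label{g}
g(p)\leq\gamma(p)+0.06p\qquad\text{for }p\leq1/2.
\end{equation}

For $z>0$, every $e\in U$ with $g(u_e)>z$ lies inside the set $\{v:g(p_v)>z\}$. By \eqref{mu} this set has $O(\ee^{b_*}\eta n)$ vertices, so Lemma \ref{dist}(b) applies to it. Integrating over $0<z<1$ gives
\[
\sum_{e\in U}g(u_e)\leq\tau\sum_vg(p_v)+\eta^2n.
\]
Now $\sum_vg(p_v)=O(b_*\eta n)$. For $k=3$ we have $(1+\eps')\tau=1+o(1/b_*)$, and for $k=4$ we have $(1+\eps')\tau\leq1$. In both cases,
\[
(1+\eps')\sum_{e\text{ small}}\gamma(x_e)\leq\sum_vg(p_v)-\sum_{e\text{ large}}g(u_e)+o(\eta n)\leq(k-1)\sum_{e\text{ large}}g(u_e)+\frac{n_0}\ee+o(\eta n).
\]
Using \eqref{g} and \eqref{mu}, and then substituting $k=3$ and $k=4$, we find that
\begin{equation}\label{Sigma1}
\Sigma_1\leq\Big(\max\Big\{1+0.06(k-1),\frac k\ee\Big\}-(k-1)\log2\Big)\mu+o(\eta n)\leq-\frac\mu4.
\end{equation}

\medskip\noindent
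{\bf Bounding $\Sigma_2$.} Let $V_{s,j}=\{v\in V_s:\lfloor a_v\rfloor=j\}$. By \eqref{mu}, $|V_{s,j}|=O(\ee^j\eta n)$. For each $(j_1,\ldots,j_k)$ we divide the small edges in $V_{1,j_1}\times\cdots\times V_{k,j_k}$ into two \emph{cells}. The cell of type $0$ contains those of weight at most $w_0$, and the cell of type $1$ contains the rest. A cell of type $i$ is \emph{ordinary} if it has at most
\[
8w_in^{1-k}\prod_s|V_{s,j_s}|
\]
edges. Otherwise it is \emph{crowded}.

\medskip\noindent
\emph{Ordinary cells.} Let $z_e=b_e-\kappa\sum_{v\in e}a_v$. Then $((k-1)\ell-b_e)_+\leq A_e+(-z_e)_+$. Also $\rho(b)\leq b$, and $\rho(a)\geq a-\eps'(\ell-a)_+$ because $b_*\leq\eps'(\ell-b_*)$. We may assume that $\eps'\leq1/(4k)$. Hence
\begin{align*}
f_e&\leq\max\{z_e,z_e/2\}+\frac{A_e}{2k}+\eps'\log K\\
&\leq\left(z_e+\frac{A_e}k+2\eps'\log K\right)_+=\left(\log\frac{q_e}{x_e}\right)_+,
\end{align*}
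where
\[
q_e=K^{2\eps'}\prod_{v\in e}p_v^\kappa\max\{1,p_v/\eta\}^{1/k}\leq K^{2\eps'}\eta^{k-1}\prod_{v\in e}\left(1+\frac{p_v}\eta\right).
\]
The factor $1+p_v/\eta$ varies by at most a factor $\ee$ on each $V_{s,j}$, and its sum over $V_s$ is $O(n)$. So the sum of $q_e$ over the ordinary cells of type $i$ is $O(K^{2\eps'}w_i\eta^{k-1}n)$. For an edge in such a cell we use
\[
x_e\left(\log\frac{q_e}{x_e}\right)_+\leq x_e\log\frac{w_i}{w_0}+\frac{w_0}{w_i}q_e.
\]
Since $X$ is tame, the sum of $x_e$ over cells of type 1 is at most $\delta\eta n/\log\ell$. Also $\log(w_1/w_0)\leq4\log\ell$. The contribution of the ordinary cells to $\Sigma_2$ is therefore at most
\begin{equation}\label{ordinary}
4\delta\eta n+O(K^{2\eps'}w_0\eta^{k-1}n)=O(\delta\eta n).
\end{equation}
For the last step, note that $K^{2\eps'}\to1$ and $w_0\eta^2=\delta\eta$ if $k=3$, while $Kw_0\eta^3=\eta^{5/4}$ if $k=4$.

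\medskip\noindent
\emph{Crowded cells.} For such a cell let $j'$ be the largest of $j_1,\ldots,j_k$, and let $j''$ be the sum of the other $k-1$ indices. By Lemma \ref{dist}(a) and the definition of crowded, the cell has at most
\[
6\ell\sum_s|V_{s,j_s}|+2\eta^2n=O(\ell \ee^{j'}\eta n)
\]
edges. We can also apply Lemma \ref{dist}(a) after replacing the set with index $j'$ by the whole of its part. Since $w_1\eta^{k-1}\leq\ell^3\eta$, this gives the bound $O(\ell^3\ee^{j''}\eta n)$. So the number of edges in a crowded cell is
\begin{equation}\label{crowded}
O\big(\ell^3\ee^{\min\{j',j''\}}\eta n\big).
\end{equation}

For an edge $e$ of a crowded cell, let $a'$ be the largest $a_v$ with $v\in e$, and let $a''$ be the sum of the other $k-1$ values. We have $f_e\leq(1+\eps')\rho(b_e)-\kappa\sum_{v\in e}\rho(a_v)$. There are three cases.

\medskip\noindent
{\bf Case 1}: $b_e\leq400\log\ell$. Then $f_e\leq2\rho(400\log\ell)=O((\log\ell)^{-1/2})$. These edges contribute at most $o(\eta n)$ to $\Sigma_2$.

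\medskip\noindent
{\bf Case 2}: $b_e>400\log\ell$ and $\min\{a',a''\}\geq0.99b_e$. For $a\leq b$ we have $\rho(a)\geq(a/b)^{3/2}\rho(b)$. By convexity,
\[
\kappa\sum_{v\in e}\rho(a_v)\geq\kappa\,(0.99)^{3/2}\big(1+(k-1)^{-1/2}\big)\rho(b_e)\geq1.1\rho(b_e).
\]
So $f_e\leq0$.

\medskip\noindent
{\bf Case 3}: $b_e>400\log\ell$ and $\min\{a',a''\}<0.99b_e$. The edges of this kind with $\lceil b_e\rceil=i$ lie in $O(i^k)$ cells, each of which has $\min\{j',j''\}\leq0.99i$. Each such edge has $x_ef_e\leq2i\ee^{1-i}$. By \eqref{crowded}, the total contribution is at most
\[
O\Big(\ell^3\eta n\sum_{i\geq400\log\ell}i^{k+1}\ee^{-i/100}\Big)=o(\eta n).
\]

\medskip
Combining the three cases with \eqref{Sigma1}, \eqref{ordinary} and \eqref{mu} gives
\[
S+C_1R\leq-\frac{\eta n}{36}+O(\delta\eta n)\leq-\frac{\eta n}{40}.
\]
This proves Lemma \ref{upper}, and with it Proposition \ref{main} and Theorems \ref{th3} and \ref{th4}.\qed

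\section{Lower bound for $k\geq5$}\label{sec:5}
In this section put
\[
\eta=\frac{\log\Lambda}\Lambda,\qquad r=\eta n=D\log\Lambda,\qquad K=c\,\eta^{-(k-4)/2}.
\]
Let $\cM$ consist of the matchings of $\cK$ with at least $n-D$ edges and scaled weight at most $Kn$. By Lemma \ref{transfer}, Theorem \ref{th5} will follow if $\cM$ is w.h.p.\ $(r,1)$-rigid.

Suppose that $M,M'\in\cM$ and $|M\triangle M'|=m\in[r,6r]$. A vertex that meets $M\triangle M'$ lies in exactly two of its edges, unless it is left uncovered by $M$ or by $M'$. So $M\triangle M'$ meets at most $v=\lfloor m/2\rfloor+D$ vertices of each part, and $m/2\leq v\leq m$. Its weight is at most $2Kn$. The expected number of such sets of $m$ edges is at most
\begin{equation}\label{pairs}
\binom nv^k\,\frac{(2v^k)^m}{m!}\,\frac{(2Kn^{2-k})^m}{m!}\leq\left(\frac{2\ee}\eta\right)^{km/2+kD}\big(4\ee^2K(6\eta)^{k-2}\big)^m.
\end{equation}

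\noindent
{\bf Explanation for \eqref{pairs}}: we pick $v$ vertices in each part and then $m$ edges on them. A sum of $m$ independent nonnegative variables of density at most $n^{1-k}$ is at most $y$ with probability at most $(yn^{1-k})^m/m!$.

\medskip
Since $m\geq D\log\Lambda$, we have $(2\ee/\eta)^{kD}\leq \ee^{2km}$. So the right side of \eqref{pairs} is at most $(C_kK\eta^{(k-4)/2})^m$, where $C_k$ depends only on $k$. For small $c$ this is at most $2^{-m}$, and $\sum_{m\geq r}2^{-m}=o(1)$. This proves Theorem \ref{th5}.\qed

\section{Upper bound}\label{sec:up}
We now prove Theorem \ref{thup}. Partition $[n]$ into intervals whose lengths lie between $D$ and $2D$. For each interval $I$ take the optimal assignment of the array $I^k$, which is almost surely unique. Let $F$ be the indicator vector of their union. By \eqref{opt} the expected weight is
\[
O\left(\frac nD\cdot D^{2-k}\right)=O\big((n/D)^{k-1}n^{2-k}\big).
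\]
Resampling $W_e$ changes the output only if $e$ belongs to the old or the new assignment. The probabilities of these events sum over $e$ to at most $2n$. Any change is confined to one subarray, and so it affects at most $4D$ coordinates. Hence $s(F)\leq8D$.\qed

\section{More general distributions}\label{sec:gen}
The proofs of Theorems \ref{th3}--\ref{th5} use the law of an individual weight only in Lemma \ref{dist}, Lemma \ref{light} and \eqref{pairs}. In each place we need only that $W_e$ is nonnegative and has density at most 1. These theorems therefore hold for any independent nonnegative weights with densities at most 1, and in particular for uniform $[0,1]$ weights. Any other constant bound on the densities can be absorbed by rescaling.

\section{Conclusion}
Low-degree and other low-sensitivity algorithms cannot approximate the random axial assignment problem within a constant factor in any dimension $k\geq3$. For these algorithms this answers the question of Frieze and Sorkin. We have not proved a lower bound for all polynomial time algorithms. Li and Schramm \cite{LS} show that stable algorithms can fail on a problem that is easy, and we make no claim about the sensitivity of the algorithm of \cite{FS2}.

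The exact trade-off between sensitivity and approximation ratio remains open. For $k\geq4$ it is polynomial, and one would like to know the exponent. For $k=3$ we do not expect the factor $(\log\log\Lambda)^6$ to be needed, and we have not shown that the power of $\log\Lambda$ is best possible.

\appendix
\section{Auxiliary lemmas}
The first lemma is a form of the pinning lemma of \cite{Mo,RT}.

\begin{lemma}\label{pin}
Let $t$ be a positive integer, and let $\cF$ be a family of more than $2^{t+1}$ subsets of a finite set $E$. Then $\cF$ has a subfamily with at least two members whose uniformly random member $X$ satisfies
\[
\sum_{e,f\in E}|\Cov(X_e,X_f)|\leq\frac{|E|^2}{\sqrt t}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be uniform on $\cF$, and let $e_1,e_2,\ldots$ be independent uniform elements of $E$. All entropies below are conditional on this sequence. The numbers $H(Y_{e_{i+1}}\mid Y_{e_1},\ldots,Y_{e_i})$ lie in $[0,\log2]$. By symmetry their successive decrements are the mutual informations
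\[
I(Y_{e_{i+1}};Y_{e_{i+2}}\mid Y_{e_1},\ldots,Y_{e_i}).
\]
So this mutual information is at most $(\log2)/t$ for some $0\leq i<t$.

By Pinsker's inequality, two $\{0,1\}$-valued variables with mutual information $I$ have $|\Cov|\leq\sqrt{I/8}$. Consider the subfamily of sets that agree with $Y$ on $e_1,\ldots,e_i$. For this subfamily, the average of $|\Cov|$ over pairs $e,f$ has expectation at most $0.3/\sqrt t$. So it exceeds $1/\sqrt t$ with probability at most $0.3$. The subfamily is a singleton with probability at most $2^i/|\cF|<1/2$. Some outcome therefore has both of the required properties.
\end{proof}

The second lemma says that a set of light edges is expensive to describe, however it is chosen.

\begin{lemma}\label{light}
Let $\cB$ be an event of positive probability. Let $Z$ be a function of the weights that takes finitely many values on $\cB$. Suppose that each value $z$ specifies a set $Q(z)$ of edges of $\cK$ and numbers $\omega_e(z)>0$ for $e\in Q(z)$. Then, with entropy and expectation conditional on $\cB$,
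\[
H(Z)\geq\E\sum_{e\in Q(Z)}\left(\log\frac{n^{k-1}}{\omega_e(Z)}-\frac{w(e)}{\omega_e(Z)}\right)-\log\frac1{\Pr(\cB)}.
\]
\end{lemma}

\begin{proof}
Put $q(z)=\Pr(Z=z\mid\cB)$ and
\[
G(z)=\prod_{e\in Q(z)}\frac{n^{k-1}}{\omega_e(z)}\,\ee^{-w(e)/\omega_e(z)}.
\]
The weights are independent with density at most $n^{1-k}$. So for each fixed $z$ the unconditional mean of $G(z)$ is at most 1. Hence
\[
\E\big(q(Z)G(Z)\mid\cB\big)\leq\frac1{\Pr(\cB)}\sum_zq(z)\,\E G(z)\leq\frac1{\Pr(\cB)}.
\]
The lemma follows on taking logarithms and applying Jensen's inequality.
\end{proof}

\end{document}
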